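\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\ltlex}{<_{\mathrm{lex}}}
\newcommand{\lelex}{\le_{\mathrm{lex}}}
\newcommand{\ltstr}{<_{\mathrm{str}}}

\title{Lyndon words on arbitrary linear orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the Lyndon factorization from countable ordinals to all linear
orderings. We construct a class of prime words such that every word has a
unique densely non-increasing factorization in prime words. The well-ordered
prime words are exactly the Lyndon words in the sense of Boasson and Carton.
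No hypothesis is made on the ordering of the positions or on the size of the
alphabet.

The prime words can be linearly ordered. Alternatively, they can be made
primitive and minimal among their suffixes, with ties only between words that
are suffixes of each other. We prove that these two forms of the theorem
cannot be combined, and that primitivity and minimality cannot serve as the
definition of prime words, whatever ordering is used.
\end{abstract}

\section{Introduction}

By the theorem of Chen, Fox and Lyndon~\cite{CFL}, each finite word is, in
exactly one way, a lexicographically non-increasing product of Lyndon words;
see also~\cite[Chap.~5]{Lothaire}. Siromoney, Mathew, Dare and
Subramanian~\cite{SMDS} obtained the same result for $\omega$-words. It also
holds for generalized lexicographic orderings, both for finite
words~\cite{Reu06,DRR} and for $\omega$-words~\cite{BW,PZ}.

Boasson and Carton~\cite{BC} went beyond length~$\omega$. They observed that a
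non-increasing factorization need not exist, and they introduced the weaker
notion of a \emph{densely non-increasing} sequence. Their main theorem states
that a word of countable ordinal length over a finite alphabet has a unique
densely non-increasing factorization in Lyndon words, also called prime words.
To our knowledge, the countable ordinals are the widest class of orderings for
which the theorem was known.

Words indexed by arbitrary linear orderings are a standard object of automata
theory~\cite{BrC}, and the notion of a densely non-increasing sequence makes
sense for them without any change. The aim of this paper is to prove the
factorization theorem for all these words. The set of positions may be
scattered or not, countable or not, and the alphabet is any linearly ordered
set. We follow the criterion set in~\cite{BC}: the factorization must exist, it
must be unique, and it must agree with the known one where that one is defined.

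The first difficulty is that the lexicographic ordering is no longer available.
Two words need not have a first difference. Worse, the left-infinite word
$x=\cdots aaab$ is equal both to $yab$ and to $yb$, where $y=\cdots aaa$, so the
usual rule makes $x$ strictly smaller than itself. The second difficulty is
that a factorization may have neither a first nor a last factor. Uniqueness is
proved in~\cite{BC} by identifying the first factor with the longest prime
prefix, and this argument cannot be started.

We therefore construct the prime words and their ordering together. Starting
from the factorization in letters, we merge each maximal non-decreasing
interval that is not constant, we order the words so obtained, and we iterate
transfinitely. Merging an increasing pair of Lyndon words is
classical~\cite[Prop.~5.1.3]{Lothaire}, and merging also underlies the first
existence proof in~\cite{BC}. Building a set of words along with its ordering,
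with some freedom at each step, is familiar from Hall
sets~\cite[Chap.~4]{Reu93}. Iterated condensations are a basic tool for linear
orderings~\cite{Ros}. What is specific here is the rule that orders the new
words. It yields uniqueness without any reference to a first factor or to two
adjacent factors.

The construction has one parameter, a rule for breaking ties. For each value of
this parameter, the factorization exists and is unique, and the well-ordered
prime words are the Lyndon words in their lexicographic ordering
(Theorem~\ref{thm:main}). The main theorem of~\cite{BC} is a special case, and
it is not used in the proof. One value of the parameter makes the ordering of
prime words linear. Another one makes each prime word primitive and minimal
among its suffixes, two prime words being tied only when each is a suffix of
the other. A third one keeps primitivity and minimality and involves no
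arbitrary choice.

One would like to have more, namely a linear ordering of all words for which
the prime words are exactly the primitive words that are minimal among their
suffixes. We show that this is impossible, for two separate reasons. Linearity
and minimality are incompatible, already for countable scattered words
(Proposition~\ref{pro:nolinear}). Moreover, even when ties are allowed, this
definition of prime words always gives some countable word two factorizations
(Proposition~\ref{pro:nodef}).

Section~\ref{sec:prelim} fixes the notation. Prime words are constructed in
Section~\ref{sec:prime}. The main theorem is stated and proved in
Section~\ref{sec:fact}, and the impossibility results are given in
Section~\ref{sec:limits}.

\section{Preliminaries}\label{sec:prelim}

This section recalls what we need about orderings and words. A general
reference for linear orderings is~\cite{Ros}.

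\subsection{Orderings}

The order types of the non-negative integers, the negative integers, the
integers and the rationals are denoted by $\omega$, $\omega^*$, $\zeta$
and~$\eta$. A linear ordering is \emph{scattered} if it has no subset of
type~$\eta$. An \emph{interval} is any convex subset.

A \emph{total preorder} is a reflexive and transitive relation~$\le$ for which
any two elements are comparable. We write $u\sim v$, and call $u$ and~$v$
\emph{equivalent}, if $u\le v\le u$. We write $u<v$ if $u\le v$ and
$u\not\sim v$.

Consider a sequence $(u_i)_{i\in I}$ in a totally preordered set, where $I$ is
a linear ordering. It is \emph{constant} if all its terms are equivalent.
Declare two indices related if the sequence is non-decreasing on the closed
interval between them. This is an equivalence relation, whose classes are the
maximal intervals on which the sequence is non-decreasing. A class on which the
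sequence is not constant is called a \emph{rise}. Thus the rises are disjoint,
and each interval on which the sequence is non-decreasing and not constant lies
in a rise.

\subsection{Words}

The \emph{alphabet} $A$ is any linearly ordered set. In the examples, $a$
and~$b$ are letters with $a<b$. A \emph{word} is a map from a linear ordering,
its set of \emph{positions}, to~$A$. Isomorphic words are identified. The
concatenation of a sequence of words is written $\prod_{i\in I}x_i$, or $y^I$
if each $x_i$ is equal to~$y$. A nonempty word is \emph{primitive} if it is not
of the form $y^\gamma$ with $\gamma\ge2$ an ordinal.

A word can be isomorphic to a proper part of itself. We therefore use the terms
\emph{interval}, \emph{initial segment} and \emph{final segment} for sets of
positions. The words carried by initial and final segments are the
\emph{prefixes} and \emph{suffixes}. When two intervals are compared for an
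ordering of words, they stand for the words they carry. A \emph{factorization}
of~$x$ is a partition of its positions into nonempty intervals. It is also
viewed as a sequence of words, but uniqueness always refers to the partition.

An \emph{ordinal word} is a word whose positions are well ordered. For ordinal
words, we write $x\ltstr x'$ if $x=ycz$ and $x'=ydz'$ for some letters $c<d$.
We write $x\lelex x'$ if $x\ltstr x'$ or $x$ is a prefix of~$x'$. This is a
linear ordering. A \emph{Lyndon word} is a primitive ordinal word~$w$ such that
$w\lelex z$ for each nonempty suffix~$z$ of~$w$. This is the definition
of~\cite{BC}, without the restrictions on the length and on the alphabet.

In order to work with sets rather than proper classes, we fix an arbitrary
infinite cardinal~$\kappa$. We let $W$ be the set of nonempty words with at
most $\kappa$ positions.

\section{Prime words}\label{sec:prime}

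In this section, we construct the prime words and their ordering, and we prove
the properties on which uniqueness rests. We begin with the parameter of the
construction.

A \emph{tie-break} is a total preorder $\sqsubseteq$ on~$W$ that coincides with
$\lelex$ on ordinal words. It is \emph{compatible} if $x\sqsubseteq z$ whenever
$x$ is not an ordinal word and $z$ is a nonempty suffix of~$x$. We use three
kinds of tie-breaks. In each of them, the non-ordinal words come strictly
before the ordinal ones.
\begin{itemize}
\item In the \emph{canonical} tie-break, all non-ordinal words are equivalent.
\item In a \emph{linear} tie-break, the non-ordinal words are linearly ordered
  in an arbitrary way.
\item A \emph{fine} tie-break is a compatible one in which two non-ordinal
  words are equivalent only if each is a suffix of the other. To get one, take
  the preorder ``$x$ has $z$ as a suffix'' on non-ordinal words, and extend the
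  associated partial order to a linear one.
\end{itemize}
The canonical tie-break is compatible. From now on, an arbitrary tie-break is
fixed.

We define, by induction on the ordinal~$\alpha$, a factorization $F_\alpha(x)$
of each $x\in W$. Its terms are the \emph{$\alpha$-blocks} of~$x$. We let
$P_\alpha$ be the set of words with a single $\alpha$-block, and we also define
a total preorder $\le_\alpha$ on~$P_\alpha$. The factorizations are given by
three rules.
\begin{itemize}
\item The $0$-blocks are the single positions. Thus $P_0=A$, and $\le_0$ is the
  ordering of~$A$.
\item $F_{\alpha+1}(x)$ is obtained by merging each rise of the sequence
  $F_\alpha(x)$, for $\le_\alpha$, into one block. The other $\alpha$-blocks are
  unchanged.
\item If $\alpha$ is a limit ordinal, two positions are in the same
  $\alpha$-block if they are in the same $\beta$-block for some $\beta<\alpha$.
\end{itemize}
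The factorizations get coarser as $\alpha$ grows, so the sets $P_\alpha$
increase. By Lemma~\ref{lem:local} below, whose proof at stage~$\alpha$ only
involves the preorders of earlier stages, each $\alpha$-block belongs
to~$P_\alpha$.

Once $\le_\alpha$ is defined, it is extended to all $x,y\in W$ by
\[
  x\preceq_\alpha y \iff
  \text{for each $\alpha$-block $t$ of $y$, some $\alpha$-block $s$ of $x$
  satisfies $s\le_\alpha t$.}
\]
This is a total preorder, and its equivalence is written $\approx_\alpha$. The
strict relation $x\prec_\alpha y$ means that some $\alpha$-block of~$x$ is
strictly smaller than all $\alpha$-blocks of~$y$.

It remains to define $\le_\alpha$ for $\alpha>0$. A word of $P_\alpha$ is
\emph{old} if it belongs to $P_\beta$ for some $\beta<\alpha$, and \emph{new}
otherwise. Two words $u,v\in P_\alpha$ are compared as follows.
\begin{enumerate}
\item[(R1)] If $u\not\approx_\beta v$ for some $\beta<\alpha$, they are compared
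  by $\preceq_\beta$ for the least such~$\beta$.
\item[(R2)] Otherwise, two old words are equivalent, an old word is strictly
  smaller than a new one, and two new words are compared by~$\sqsubseteq$.
\end{enumerate}
This is a lexicographic combination of total preorders, hence a total preorder.

\begin{defi}
A word is \emph{prime} if it belongs to $P_\alpha$ for some ordinal~$\alpha$.
The least such $\alpha$ is its \emph{rank}.
\end{defi}

If $u$ has rank $\beta+1$, then $F_\beta(u)$ is non-decreasing and not constant.
If the rank of~$u$ is a limit ordinal, any two positions of~$u$ lie in a common
block of smaller rank. Note also that factorizing or comparing words only
involves their intervals. For the canonical tie-break, the construction
therefore does not depend on~$\kappa$.

\begin{exa}\label{exa:prime}
The word $a^Ib$ is prime of rank~$1$ for each nonempty linear ordering~$I$. The
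$1$-blocks of $(ab)^\eta b$ are the copies of~$ab$ and the last letter, so this
word is prime of rank~$2$. The $1$-blocks of $y=\cdots a^3b\,a^2b\,ab$ are the
words $a^nb$. They increase from left to right, so $y$ is also prime of rank~$2$.
The $2$-blocks of the bi-infinite word $y\,a^2b\,a^3b\cdots$ are
$y,a^2b,a^3b,\ldots$ At each later finite stage, the first block absorbs the
second one. This word is prime of rank~$\omega$.
\end{exa}

\subsection{Properties of the construction}

The first lemma says that a union of blocks is processed in the same way inside
a word and on its own. It is used constantly, often without mention.

\begin{lem}\label{lem:local}
Let $y$ be a nonempty interval of~$x$ that is a union of $\alpha$-blocks of~$x$.
For each $\beta\le\alpha$, the $\beta$-blocks of~$y$ are the $\beta$-blocks
of~$x$ contained in~$y$.
\end{lem}
\begin{proof}
We use induction on~$\beta$. The zero and limit cases are immediate. Suppose
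that the statement holds for some $\beta<\alpha$, so that $F_\beta(y)$ is an
interval of $F_\beta(x)$. Each rise of $F_\beta(y)$ lies in a rise of
$F_\beta(x)$. Each rise of $F_\beta(x)$ lies in an $\alpha$-block, so it is
contained in~$y$ or disjoint from~$y$. The rises of $F_\beta(y)$ are thus the
rises of $F_\beta(x)$ contained in~$y$, which is the statement for $\beta+1$.
\end{proof}

We next show that the preorders of the different stages are coherent.

\begin{lem}\label{lem:coherent}
Let $\beta\le\alpha$.
\begin{enumerate}
\item[(i)] For $x,y\in W$, the relation $x\preceq_\alpha y$ implies
  $x\preceq_\beta y$.
\item[(ii)] If $u\in P_\beta$, $v\in P_\alpha$ and $u\preceq_\beta v$, then
  $u\le_\alpha v$. If moreover $u\sim_\alpha v$, then $v\in P_\beta$.
\end{enumerate}
\end{lem}
\begin{proof}
We use induction on~$\alpha$, and we may assume $\beta<\alpha$.

(i) First let $u,v\in P_\alpha$ with $u\le_\alpha v$. If $u\preceq_\beta v$
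fails, there is a least $\gamma\le\beta$ with $u\not\approx_\gamma v$, and (R1)
gives $u\prec_\gamma v$. But $v\preceq_\beta u$ implies $v\preceq_\gamma u$ by
induction. Hence $u\preceq_\beta v$.

Now suppose $x\preceq_\alpha y$. A $\beta$-block $t$ of~$y$ lies in an
$\alpha$-block $v$ of~$y$, and some $\alpha$-block $u$ of~$x$ satisfies
$u\le_\alpha v$. Then $u\preceq_\beta v$, so some $\beta$-block $s$ of~$u$, which
is also a $\beta$-block of~$x$, satisfies $s\le_\beta t$.

(ii) We claim that $u\preceq_\gamma v$ for each $\gamma<\alpha$. For
$\gamma\le\beta$, this follows from~(i). For $\gamma>\beta$, each $\gamma$-block
$t$ of~$v$ satisfies $u\preceq_\beta t$, and thus $u\le_\gamma t$ by induction.
This proves the claim. Since $u$ is old, (R1) and (R2) give $u\le_\alpha v$. If
$u\sim_\alpha v$, then $v$ is old and $u\approx_\gamma v$ for each
$\gamma<\alpha$. Choose $\gamma$ with $\beta\le\gamma<\alpha$ and
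$v\in P_\gamma$. Then $u\sim_\gamma v$, and $v\in P_\beta$ by induction.
\end{proof}

By this lemma, the restriction of $\le_\alpha$ to $P_\beta$ is $\le_\beta$. The
union of these relations is a total preorder on prime words, which is denoted
by~$\le$. The lemma immediately gives the following rules.

\begin{cor}\label{cor:order}
Let $u$ and $v$ be prime words and let $\alpha$ be an ordinal.
\begin{enumerate}
\item[(i)] If $u\le v$, then $u\preceq_\alpha v$. Hence $u\prec_\alpha v$
  implies $u<v$.
\item[(ii)] If $u\in P_\alpha$ and $u\preceq_\alpha v$, then $u\le v$.
\item[(iii)] If $u\sim v$, then $u$ and $v$ have the same rank.
\end{enumerate}
\end{cor}

\subsection{Properties of prime words}

A finite Lyndon word with at least two positions begins with its least letter
and does not end with it. The next lemma is the analogue of this fact at each
stage, in a form that requires no first, last or least block.

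\begin{lem}\label{lem:shape}
Let $u$ be a prime word and let $F_\alpha(u)=(s_i)_{i\in I}$.
\begin{enumerate}
\item[(i)] For all $i,j\in I$, there is $k\le i$ such that $s_k\le s_j$.
\item[(ii)] If $u\notin P_\alpha$, then for each $i\in I$ there are $j\ge i$ and
  $k\in I$ such that $s_k<s_j$.
\end{enumerate}
\end{lem}
\begin{proof}
We fix $\alpha$ and use induction on the rank~$\rho$ of~$u$. There is nothing to
prove if $\rho\le\alpha$. If $\rho>\alpha$ is a limit ordinal, any two
$\alpha$-blocks lie in a common $\beta$-block with $\alpha\le\beta<\rho$. We
apply the induction hypothesis to such a block, chosen to contain $s_i$
and~$s_j$ for~(i), and to contain $s_i$ and some other $\alpha$-block for~(ii).

Now let $\rho=\beta+1$ with $\beta\ge\alpha$. The sequence $F_\beta(u)$ is
non-decreasing and not constant. Let $t$ be the $\beta$-block containing~$s_i$.

For (i), we may assume $j>i$. The $\beta$-block $t'$ containing $s_j$ satisfies
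$t\le t'$, and so $t\preceq_\alpha t'$. Thus $t$ contains an $\alpha$-block
$s_l\le s_j$. The induction hypothesis for~$t$ gives $k\le i$ with $s_k\le s_l$.

For (ii), choose $\beta$-blocks $t''<t'$ such that $t'$ is the block~$t$ or lies
to its right. If $t'\notin P_\alpha$, apply the induction hypothesis to~$t'$.
Otherwise, $t'$ is a block $s_j$ with $j\ge i$. As $t''<s_j$,
Corollary~\ref{cor:order}(ii) gives $t''\prec_\alpha s_j$, so $t''$ contains an
$\alpha$-block $s_k<s_j$.
\end{proof}

The following consequence describes when the end of one prime word and the
beginning of another one can lie in the same rise.

\begin{lem}\label{lem:junction}
Let $u$ and $v$ be prime words. Let $E$ be a nonempty final segment of
$F_\alpha(u)$ and let $H$ be a nonempty initial segment of $F_\alpha(v)$. Suppose
that $s\le t$ for all $s$ in~$E$ and $t$ in~$H$. Then $u\le v$. If moreover
$u\sim v$, both words belong to~$P_\alpha$.
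\end{lem}
\begin{proof}
By Lemma~\ref{lem:shape}(i), we have $s\le t$ for each $s$ in~$E$ and each
$\alpha$-block $t$ of~$v$. If $u\notin P_\alpha$, Lemma~\ref{lem:shape}(ii) gives
an $\alpha$-block of~$u$ that is strictly smaller than some term of~$E$. Then
$u\prec_\alpha v$, and so $u<v$. If $u\in P_\alpha$, then $u\preceq_\alpha v$, and
we conclude by Corollary~\ref{cor:order}(ii) and~(iii).
\end{proof}

\section{Factorization in prime words}\label{sec:fact}

We now turn to the factorization theorem. The following definition is the one
of Boasson and Carton~\cite{BC}, read for an arbitrary index set and a total
preorder.

\begin{defi}
A sequence $(u_i)_{i\in I}$ is \emph{densely non-increasing} if, for each
interval $J$ of~$I$, it is constant on~$J$ or there are $i<j$ in~$J$ with
$u_i>u_j$.
\end{defi}

Equivalently, the sequence has no rise. A \emph{prime factorization} is a
factorization whose terms are prime and form a densely non-increasing sequence.
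Here is our main result.

\begin{thm}\label{thm:main}
For any tie-break, each word $x\in W$ has a unique prime factorization. The
prime ordinal words are exactly the Lyndon words, and $\le$ coincides with
$\lelex$ on them. Furthermore, the following statements hold.
\begin{enumerate}
\item[(a)] For a linear tie-break, $\le$ is a linear ordering of the prime words.
\item[(b)] For a compatible tie-break, in particular for the canonical one and
  for a fine one, each prime word~$w$ is primitive, and $w\le v$ holds for each
  term~$v$ of the prime factorization of each nonempty suffix of~$w$.
\item[(c)] For a fine tie-break, two prime words are equivalent if and only if
  each is a suffix of the other.
\end{enumerate}
\end{thm}

Since $\kappa$ is arbitrary, all linear orderings are covered. Restricting the
theorem to countable ordinal words over a finite alphabet gives the main
theorem of~\cite{BC}.

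\begin{exa}\label{exa:fact}
The prime factorization of $(ab)^\zeta$ consists of the copies of~$ab$. The one
of $ab^{\omega^*}a^\omega$ is $(ab^{\omega^*})\cdot a\cdot a\cdots$. Let $\sigma$
be the word of type~$\eta$ over $\{a,b\}$ in which both letters occur densely.
It is unique by the usual back-and-forth argument. Each interval of~$\sigma$
with at least two positions contains a~$b$ before an~$a$, so the prime
factorization of~$\sigma$ is its factorization in letters.
\end{exa}

Existence and uniqueness are proved in Sections~\ref{sec:exist}
and~\ref{sec:unique}. Section~\ref{sec:ordinal} relates the construction to the
lexicographic ordering, and Section~\ref{sec:suffix} deals with suffixes and
powers. The proof is completed in Section~\ref{sec:end}.

\subsection{Existence of the factorization}\label{sec:exist}

\begin{prop}\label{pro:exist}
For each $x\in W$, the factorization $F_\alpha(x)$ is independent of~$\alpha$
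for large~$\alpha$. Its final value $F(x)$ is a prime factorization of~$x$.
\end{prop}
\begin{proof}
The partitions $F_\alpha(x)$ of a fixed set cannot get strictly coarser through
all ordinals. Hence $F_{\alpha+1}(x)=F_\alpha(x)$ for some~$\alpha$. Then
$F_\alpha(x)$ is a sequence of prime words with no rise. Since the later
preorders extend $\le_\alpha$, it never changes again.
\end{proof}

\subsection{Uniqueness of the factorization}\label{sec:unique}

The point is that the construction never crosses a boundary of a prime
factorization.

\begin{prop}\label{pro:unique}
Each prime factorization of~$x$ is equal to $F(x)$.
\end{prop}
\begin{proof}
Let $(u_i)_{i\in I}$ be a prime factorization of~$x$. We prove by induction
on~$\alpha$ that each $\alpha$-block of~$x$ is contained in some~$u_i$. The zero
and limit cases are clear. Suppose that the claim holds for~$\alpha$. By
Lemma~\ref{lem:local}, $F_\alpha(x)$ is the concatenation of the sequences
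$F_\alpha(u_i)$.

Let $R$ be a rise of $F_\alpha(x)$, and let $J$ be the interval of those $i\in I$
such that $R$ meets~$u_i$. Suppose that $J$ has at least two elements. For $i<j$
in~$J$, the rise contains a nonempty final segment of $F_\alpha(u_i)$ and a
nonempty initial segment of $F_\alpha(u_j)$. Lemma~\ref{lem:junction} gives
$u_i\le u_j$. The sequence $(u_i)_{i\in I}$ is densely non-increasing, so it is
constant on~$J$. By the same lemma, each $u_i$ with $i\in J$ is then a single
$\alpha$-block. Thus $R$ is the constant sequence $(u_i)_{i\in J}$, which is
impossible for a rise. This proves the claim for $\alpha+1$.

If $\alpha$ exceeds the ranks of all the words~$u_i$, the claim and
Lemma~\ref{lem:local} show that the $\alpha$-blocks of~$x$ are exactly the
intervals~$u_i$.
\end{proof}

\subsection{Ordinal words}\label{sec:ordinal}

For an ordinal word $x\in W$, let $h_\alpha(x)$ be its first $\alpha$-block. The
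sequence $F_\alpha(x)$ is a well-ordered sequence of ordinal words. Such
sequences are compared lexicographically, their terms being compared
by~$\lelex$.

\begin{lem}\label{lem:lex}
Let $\alpha$ be an ordinal and let $x,y\in W$ be ordinal words.
\begin{enumerate}
\item[(i)] If $x,y\in P_\alpha$, then $x\le y$ if and only if $x\lelex y$.
\item[(ii)] If $x\lelex y$, then $h_\alpha(x)\lelex h_\alpha(y)$.
\item[(iii)] $x\lelex y$ if and only if $F_\alpha(x)\lelex F_\alpha(y)$.
\end{enumerate}
\end{lem}
\begin{proof}
For a given~$\alpha$, statement (ii) implies~(iii). Indeed, both orderings are
linear, so it suffices to show that $F_\alpha(x)\ltlex F_\alpha(y)$ implies
$x\ltlex y$. This is clear if the first sequence is a prefix of the second.
Otherwise, write $x=px'$ and $y=py'$, where $p$ is the product of the terms
before the first difference. Then $h_\alpha(x')\ltlex h_\alpha(y')$ by
Lemma~\ref{lem:local}, so $x'\ltlex y'$ by~(ii), and $x\ltlex y$.

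We prove (i) and (ii) by induction on~$\alpha$. Both are clear for $\alpha=0$.

Consider (ii) for $\alpha=\beta+1$. Call a sequence \emph{good} if it has exactly
one term or if it is non-decreasing and not constant. Let $g(S)$ be the longest
good prefix of a nonempty well-ordered sequence~$S$. By (i) at stage~$\beta$,
\[
  F_\beta(h_{\beta+1}(x))=g(F_\beta(x)).
\]
By (iii) at stage~$\beta$, it suffices to show that $S\lelex T$ implies
$g(S)\lelex g(T)$. We have $g(S)\lelex T$. If $g(S)$ is a prefix of~$T$, it is a
prefix of $g(T)$. Otherwise, $g(S)$ begins with $Rc$ and $T$ begins with $Rd$,
for a sequence~$R$ and two terms $c\ltlex d$. Then $Rd$ is good, so it is a
prefix of $g(T)$, and $g(S)\ltlex g(T)$.

Consider (ii) for a limit ordinal~$\alpha$. If $x\lelex y$ and
$h_\alpha(y)\ltlex h_\alpha(x)$, then $h_\alpha(y)$ is a strictly shorter prefix
of $h_\alpha(x)$. The latter is the union of the blocks $h_\beta(x)$ for
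$\beta<\alpha$. For some $\beta<\alpha$, the word $h_\beta(y)$ is therefore a
strictly shorter prefix of $h_\beta(x)$, against the induction hypothesis.

Finally, consider (i) for $\alpha>0$. By Lemma~\ref{lem:shape}(i), the first
$\beta$-block of a prime ordinal word is a least one. For $\beta<\alpha$, the
relation $x\preceq_\beta y$ is thus equivalent to
$h_\beta(x)\lelex h_\beta(y)$. By~(ii), rule (R1) then agrees with $\lelex$. If
(R2) applies, then $h_\beta(x)=h_\beta(y)$ for all $\beta<\alpha$, so an old word
among $x$ and~$y$ is a prefix of the other one. Two old words are then equal,
and an old word is lexicographically smaller than a new one. Two new words are
compared by the tie-break, that is, by~$\lelex$.
\end{proof}

By statement~(i), the factorizations of an ordinal word do not depend on the
tie-break. Hence neither does the set of prime ordinal words.

\begin{lem}\label{lem:ordsuffix}
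If $w$ is a prime ordinal word and $z$ is a nonempty final segment of~$w$, then
$w\lelex z$.
\end{lem}
\begin{proof}
Since $z$ is not longer than~$w$, the conclusion means that $w=z$ as words or
$w\ltstr z$. We use induction on the rank~$\rho$ of~$w$, the case $\rho=0$ being
trivial.

Let $\rho=\beta+1$ and $F_\beta(w)=(t_j)_j$. Write $z=t'\prod_{j>i}t_j$, where
$t'$ is a nonempty suffix of~$t_i$, and let $z'=\prod_{j\ge i}t_j$. By induction,
$t_i=t'$ or $t_i\ltstr t'$, so $z'\lelex z$. The sequence $F_\beta(w)$ has the
form $t_0^\gamma T$, where $\gamma\ge1$, $T$ is nonempty, and all terms of~$T$
exceed~$t_0$. Its suffix $F_\beta(z')$ either begins with a term exceeding~$t_0$
or has the form $t_0^{\gamma'}T$ with $\gamma'\le\gamma$. In both cases
$F_\beta(w)\lelex F_\beta(z')$, and Lemma~\ref{lem:lex}(iii) gives $w\lelex z'$.

Let $\rho$ be a limit ordinal. For large $\beta<\rho$, the block $h_\beta(w)$
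meets~$z$. Their intersection $z_\beta$ is a suffix of $h_\beta(w)$ and a prefix
of~$z$. If $h_\beta(w)\ltstr z_\beta$ for some~$\beta$, then $w\ltstr z$.
Otherwise, by induction, all the words $h_\beta(w)$ with $\beta<\rho$ are
prefixes of~$z$, and so is their limit~$w$.
\end{proof}

\subsection{Suffixes and powers}\label{sec:suffix}

In this section, the tie-break is assumed to be compatible. Together with
Lemma~\ref{lem:ordsuffix}, this gives
\begin{equation}\label{eq:tie}
  t\sqsubseteq s\quad\text{for each prime word $t$ and each nonempty suffix $s$
  of $t$.}
\end{equation}

\begin{prop}\label{pro:suffix}
Let $z$ be a nonempty final segment of a word $x\in W$. Each $\alpha$-block $s$
of~$z$ is contained in an $\alpha$-block $t$ of~$x$. Moreover $t\le s$, and $t<s$
unless $s$ is a final segment of~$t$.
\end{prop}

We first note two consequences of the statement at a given stage~$\alpha$. The
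first one is that $x\preceq_\alpha z$. For the second one, observe that an
$\alpha$-block of~$x$ contained in~$z$ is a union of $\alpha$-blocks of~$z$, and
hence a single one by Lemma~\ref{lem:local}. At most one $\alpha$-block of~$x$
meets both $z$ and its complement. We call \emph{pieces} the $\alpha$-blocks
of~$z$ contained in it. Thus $F_\alpha(z)$ consists of the pieces, if any,
followed by a possibly empty final segment of $F_\alpha(x)$.

\begin{proof}
We use induction on~$\alpha$, for all $x$ and~$z$. The case $\alpha=0$ is trivial.

We first prove the containment, which is clear at limit stages. Let
$\alpha=\beta+1$. We may assume that $s$ is not contained in a $\beta$-block
of~$x$. Then $s$ is a rise of $F_\beta(z)$, and not all of its terms are pieces.
Replace its pieces, if any, by the $\beta$-block $c$ of~$x$ that contains them.
This gives an interval of $F_\beta(x)$. We have $c\le r\le r'$ for each piece~$r$
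of the rise and each term~$r'$ of the rise that is not a piece. Hence this
interval is non-decreasing, and if it were constant, the rise would be constant
too. It therefore lies in a rise of $F_\beta(x)$, which contains~$s$.

We now compare $s$ and~$t$. By the containment and Lemma~\ref{lem:local}, $s$ is
an $\alpha$-block of $t\cap z$, so we may assume $x=t$. We may also assume that
$t$ has a position~$p$ outside~$z$, since otherwise $s$ is the whole of~$t$. For
$\beta<\alpha$, the $\beta$-blocks of~$s$ are $\beta$-blocks of~$z$, so
$t\preceq_\beta s$ by induction. If one of these relations is strict, then $t<s$.
We thus assume that
\begin{equation}\label{eq:approx}
  t\approx_\beta s\quad\text{for all }\beta<\alpha.
\end{equation}

Suppose that $t$ is old, say $t\in P_\beta$ with $\beta<\alpha$. Then $t\le s$ by
Corollary~\ref{cor:order}(ii). If $t\sim s$, then $s\in P_\beta$, so $s$ is a
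$\beta$-block of~$z$. It is a final segment of~$t$ by induction.

Suppose now that $t$ is new. It suffices to prove that $s$ is new and is a final
segment of~$t$, because \eqref{eq:tie}, \eqref{eq:approx} and (R2) then give
$t\le s$. For $\beta<\alpha$, let $t_\beta$ be the $\beta$-block of~$t$
containing~$p$.

\paragraph{Case A: $\alpha=\beta+1$.}
The sequence $F_\beta(t)$ is non-decreasing and not constant. Each $\beta$-block
$r$ of~$z$ lies in a $\beta$-block $\hat r$ of~$t$, and
$t_\beta\le\hat r\le r$. Since $s\preceq_\beta t$, it follows that $t_\beta$ is a
least term of $F_\beta(t)$. The relation $s\preceq_\beta t$ also gives a
$\beta$-block $r$ of~$s$ with $r\le t_\beta$. Then $r\sim\hat r\sim t_\beta$, and
$r$ is a final segment of~$\hat r$ by induction. From $r$ on, the sequence
$F_\beta(z)$ is therefore, up to equivalence, the final segment of $F_\beta(t)$
that starts at~$\hat r$. This segment is non-decreasing, and it is not constant
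because it starts at a least term. Hence $r$ and all later terms lie in one rise
of $F_\beta(z)$, which must be~$s$. So $s$ is new and is a final segment of~$t$.

\paragraph{Case B: $\alpha$ is a limit ordinal.}
The intervals $t_\beta$ increase with~$\beta$, and their union is~$t$. Suppose
that $t$ has a position to the right of~$s$, and choose $\beta<\alpha$ such that
$t_\beta$ contains it. Each $\beta$-block of~$s$ then lies in~$t_\beta$ and is not
a final segment of it. By induction, all these blocks strictly exceed~$t_\beta$,
which contradicts~\eqref{eq:approx}. So $s$ is a final segment of~$t$.

Suppose that $s$ has rank $\rho<\alpha$. For all large $\beta<\alpha$, the
interval $s$ is a $\beta$-block of~$z$ and meets~$t_\beta$. Then $t_\beta\le s$ by
induction, and $s\le t_\beta$ by~\eqref{eq:approx}. By
Corollary~\ref{cor:order}(iii), all these blocks $t_\beta$ belong to~$P_\rho$. By
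Lemma~\ref{lem:local}, they are $\rho$-blocks of~$t$, so they all coincide
with~$t_\rho$. Then $t=t_\rho$ is old, a contradiction. So $s$ is new.
\end{proof}

\begin{prop}\label{pro:primitive}
Each prime word is primitive.
\end{prop}
\begin{proof}
Let $w$ be prime. We start with a claim: if $w=z^\delta$ for an ordinal
$\delta\ge2$, there is a stage~$\alpha$ such that
\begin{itemize}
\item $F_\alpha(w)$ consists of $\delta$ copies of $F_\alpha(z)$, which is not
  constant;
\item $F_\alpha(z)$ has a nonempty final segment~$E$ made of least terms of
  $F_\alpha(w)$.
\end{itemize}
Indeed, the first stage at which a block of~$w$ meets two copies of~$z$ is a
successor $\alpha+1$. By Lemma~\ref{lem:local}, $F_\alpha(w)$ consists of copies
of $F_\alpha(z)$. Some rise contains a nonempty final segment~$E$ of one copy and
a nonempty initial segment~$H$ of a later one. In particular, $F_\alpha(z)$ is
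not constant. The sequence $H$ also occurs at the beginning of $F_\alpha(w)$, so
Lemma~\ref{lem:shape}(i) shows that the terms of~$E$ are least terms.

Now suppose that $w=y^\gamma$ with $\gamma\ge2$. By the claim and
Lemma~\ref{lem:shape}(ii), there is no last copy of~$y$. Thus
$\gamma=\omega\delta$ for some $\delta\ge1$, and $w=z^\delta$ with $z=y^\omega$.
Note that $z$ is a suffix of each of its nonempty suffixes.

Suppose first that $\delta\ge2$, and apply the claim to~$z$. Let $z'$ be the
product of~$E$ and let $c$ be a term of~$E$. View $z$ as a final segment of~$z'$.
By Proposition~\ref{pro:suffix}, $F_\alpha(z)$ consists of pieces followed by
terms equivalent to~$c$, and each piece that is not the last one strictly
exceeds~$c$. By Lemma~\ref{lem:shape}(i) for~$w$, each nonempty initial segment
of $F_\alpha(z)$ contains a term equivalent to~$c$. So there is at most one
piece, and it is equivalent to~$c$. Then $F_\alpha(z)$ is constant, against the
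claim.

Suppose finally that $w=y^\omega$. Let $\alpha$ be the first stage at which a
block of~$w$ meets three copies of~$y$, say those of indices $n,n+1,n+2$. It is a
successor $\beta+1$. For each integer $m\ge0$, the final segment starting with
the copy of index~$m$ is isomorphic to~$w$. By Proposition~\ref{pro:suffix}, some
$\alpha$-block of~$w$ meets the copies of indices $m+n,m+n+1,m+n+2$. The blocks
obtained for $m$ and $m+1$ overlap, so all of them are the same block~$t$. This
block is the last $\alpha$-block of~$w$, and it has $w$ as a suffix.
Proposition~\ref{pro:suffix}, applied to this suffix of~$t$, shows that all
$\alpha$-blocks of~$w$ but the last one strictly exceed~$t$. By
Lemma~\ref{lem:shape}(i), there are no such blocks. Hence $w\in P_\alpha$, and
$w$ has rank $\beta+1$ by the choice of~$\alpha$.

The sequence $F_\beta(w)$ is then non-decreasing and not constant. It has a
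nonempty final segment whose product~$z'$ satisfies $w\prec_\beta z'$. But $w$ is
a suffix of~$z'$, so $z'\preceq_\beta w$ by Proposition~\ref{pro:suffix}. This is
a contradiction.
\end{proof}

\subsection{End of the proof}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Existence and uniqueness are Propositions~\ref{pro:exist} and~\ref{pro:unique}.
The preorder is lexicographic on prime ordinal words by Lemma~\ref{lem:lex}(i).
These words do not depend on the tie-break, so they are Lyndon words by
Lemma~\ref{lem:ordsuffix} and by Proposition~\ref{pro:primitive} for the
canonical tie-break.

Conversely, let $x$ be a Lyndon word, and choose $\alpha$ such that
$F_\alpha(x)=F(x)=(u_i)_{i<\gamma}$. Suppose that there is a least~$i$ with
$u_i\ne u_0$. Since the sequence has no rise, $u_i\ltlex u_0$. The suffix
$z=\prod_{j\ge i}u_j$ then satisfies $h_\alpha(z)\ltlex h_\alpha(x)$, and
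Lemma~\ref{lem:lex}(ii) gives the contradiction $z\ltlex x$. Hence
$x=u_0^\gamma$. As $x$ is primitive, it is the prime word~$u_0$.

Statement (b) follows from Proposition~\ref{pro:primitive} and from
Proposition~\ref{pro:suffix} for large~$\alpha$. Two equivalent prime words have
the same rank. They are either the same letter or two new words of the same
stage, in which case they are equivalent for~$\sqsubseteq$ by~(R2). This gives
(a) and the direct implication of~(c). The converse implication follows
from~(b).
\end{proof}

Statement (b) can be put in the usual form by extending $\le$ to~$W$. Compare the
words whose prime factorization is well ordered by the lexicographic ordering of
these factorizations, with terms taken up to equivalence, and put all other
words in one class at the top. By Lemma~\ref{lem:lex}(iii), this preorder is
$\lelex$ on ordinal words. By~(b), a prime word~$w$ then satisfies $w\le z$ for
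each nonempty suffix~$z$.

\section{Limits of the theorem}\label{sec:limits}

This section shows that the differences between Theorem~\ref{thm:main} and the
ordinal case are forced, whatever construction is used. We assume that $A$
contains two letters $a<b$. A \emph{factorization system} is a set
$P\subseteq W$ containing the letters, together with a total preorder on~$P$
extending the ordering of~$A$, such that each word of~$W$ has exactly one
densely non-increasing factorization with terms in~$P$. In such a system, a word
$c^I$, where $c$ is a letter and $I$ has at least two elements, is not in~$P$,
because its factorization in letters is constant. Only countable words over
$\{a,b\}$ are used below.

We first show that statements (a) and (b) cannot hold together.

\begin{prop}\label{pro:nolinear}
Each factorization system contains the scattered words $q=(a^\zeta)^\omega b$ and
$q'=a^\omega q$. These words are distinct and each is a suffix of the other. If
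the preorder is a linear ordering, some word of~$P$ is therefore strictly greater
than one of its suffixes in~$P$.
\end{prop}
\begin{proof}
The word $q'$ has a first position and $q$ has none. The nonempty suffixes of
either word are $q$, $q'$ and~$b$. Suppose that one of the two words is not
in~$P$. Its factorization then consists of a nonempty sequence of letters~$a$
followed by some $r\in\{q,q',b\}$ with $r\in P$. It has no rise, so $r\le a$, and
hence $r\ne b$. Now $q=a^\zeta q$ and $q'=aq'$. Besides its trivial factorization,
$r$ thus has a non-increasing one made of letters~$a$ followed by~$r$. This
contradicts uniqueness.
\end{proof}

If each prime word is minimal among its prime suffixes, two prime words that are
suffixes of each other must be equivalent. Statement (c) of
Theorem~\ref{thm:main} says that no other tie is needed.

We next show that, even with ties, the definition of Lyndon words cannot be
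carried over.

\begin{prop}\label{pro:nodef}
Let $\le$ be any total preorder on~$W$ with $a<b$. Let $P$ be the set of
primitive words~$w$ such that $w\le z$ for each nonempty suffix $z$ of~$w$. Then
some countable word has two densely non-increasing factorizations with terms
in~$P$.
\end{prop}
\begin{proof}
The nonempty suffixes of the word~$\sigma$ of Example~\ref{exa:fact} are
$\sigma$, $a\sigma$ and $b\sigma$. For $0<\beta<\omega^\omega$, let $m_\beta=aa$
if the least exponent in the Cantor normal form of~$\beta$ is even, and let
$m_\beta=bb$ otherwise. Set
\[
  z=\sigma\prod_{0<\beta<\omega^\omega}(m_\beta\,\sigma)
  \qquad\text{and}\qquad
  Z=\{z,\ az,\ bz,\ aaz,\ bbz\}.
\]
For $\delta<\omega^\omega$, we have $\delta+\omega^\omega=\omega^\omega$ and
$m_{\delta+\beta}=m_\beta$ for $0<\beta<\omega^\omega$. Hence each nonempty suffix
of a word of~$Z$ belongs to~$Z$. Let $x$ be a least element of the finite
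set~$Z$. It is minimal among its nonempty suffixes.

We show that $x$ is primitive. The pairs of consecutive positions of~$x$ are the
markers~$m_\beta$ and possibly an initial $aa$ or~$bb$. Suppose that $x=y^\gamma$
with $\gamma\ge2$. The first copy of~$y$ is a proper initial segment of~$x$, so
the pairs it contains have order type less than $\omega^k$ for some integer
$k\ge1$. For $n\ge k$, let $p_n$ be the first position of $m_{\omega^n}$. In each
nonempty final segment of the set of positions before~$p_n$, the pairs have order
type~$\omega^n$. Therefore $p_n$ is the first position of its copy of~$y$, and all
these positions carry the same letter. This is false, since their letters
alternate with~$n$.

Thus $x\in P$, and its trivial factorization is densely non-increasing. The
letters also belong to~$P$. An interval of~$x$ with at least two positions is
either one of the constant pairs above, or it contains an infinite interval of a
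copy of~$\sigma$, and hence a~$b$ before an~$a$. The factorization of~$x$ in
letters is therefore densely non-increasing too.
\end{proof}

Finally, the description of the first factor as the longest prime prefix, which
holds for ordinal words, is incompatible with both (a) and~(c).

\begin{prop}\label{pro:noprefix}
Consider a factorization system in which the first factor of a word, when it
exists, is always its longest initial segment belonging to~$P$. Then the words
$u=ab^\eta$ and $u'=ab^{\eta+1}$ belong to~$P$ and are equivalent, although
neither is a suffix of the other.
\end{prop}
\begin{proof}
The two words are distinct, and each has a single~$a$, at its first position. So
neither is a suffix of the other. The nonempty prefixes of either word are $a$,
$u$ and~$u'$. If one of the two words is not in~$P$, its factorization consists
of some $r\in\{a,u,u'\}$ followed by letters~$b$. Then $r\ge b$, so $r\ne a$. As
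$u=ub^\eta$ and $u'=u'b^{\eta+1}$, the word~$r$ has two factorizations. Hence both
words are in~$P$.

The factorization of $uu$ is $u\cdot u$, so no initial segment strictly
containing the first copy of~$u$ belongs to~$P$. Since $u'$ is a prefix of~$u$,
the same holds in $uu'$. The first factor of $uu'$ is thus this copy of~$u$, and
by uniqueness for~$u'$ the whole factorization is $u\cdot u'$. It has no rise, so
$u\ge u'$. Exchanging the two words gives $u'\ge u$.
\end{proof}

\section*{Conclusion}

We end with two questions that this work leaves open.

Proposition~\ref{pro:noprefix} does not exclude a factorization system with more
ties, extending the ordinal one, in which the factors of a word are its maximal
prime intervals. We have not constructed such a system. One could also ask that
its prime words be primitive for all exponents, and not only for ordinal ones.
This fails in our construction: for letters $a<b<c$, the word
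$(a(bc)^{\omega^*})^{\omega^*}b$ is prime of rank~$3$ and is equal to
$(ca(bc)^{\omega^*}b)^{\omega^*}$.

Boasson and Carton~\cite{BC} also compute the factorization of the words built
from letters by products and $\omega$-powers. It would be interesting to know
whether the canonical factorization can be computed when $\omega^*$-powers and
dense shuffles are allowed as well.

\end{document}
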